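\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\Vv}{\mathrm{V}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{para}{}[subsection]
\newenvironment{npar}[1]{\begin{para}\textbf{#1.}}{\end{para}}
\numberwithin{equation}{section}

\begin{document}

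\title{Roth's Theorem and the Height of Moving Targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective inequality behind Roth's Theorem compares the heights of $n$
approximations with their distances to $q$ targets. In Maculan's version the
heights of the targets carry a weight larger than $2\,n!$. We prove the
inequality for every weight $\lambda\ge1$, with a loss of order $1/\lambda$ in
the exponent. For $q\ge4$ we show that a loss of this order cannot be avoided,
and for $q=4$ we find its exact leading constant. As an application we obtain
Roth's Theorem with exponent $2+4\sqrt\eta$ for moving targets whose total
height is at most $\eta$ times the height of the approximation.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

By Roth's Theorem, an algebraic number has only finitely many rational
approximations of any given exponent $\kappa>2$. No bound for their heights is
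known. The proof does, however, contain an effective statement about $n$
approximations taken together. For points $x_i$ and targets
$a_{i1},\dots,a_{iq}$ on the projective line over a number field, and rapidly
decreasing weights $r_1,\dots,r_n$, it has the shape
\begin{equation}\label{eq:I}
\tau\sum_{v}\max_{\sigma}\min_{i}\ r_i\m_v(a_{i\sigma},x_i)
\le\sum_{i=1}^n r_i\Big(h(x_i)+\lambda\sum_{\sigma=1}^q h(a_{i\sigma})\Big)+C|r|.
\end{equation}
Here $\m_v$ measures $v$-adic proximity, $|r|=r_1+\dots+r_n$, and the constants
depend neither on the points nor on the field. The exponent of approximation
that results is $n/\tau$. The weight $\lambda$ decides how large the targets
may be.

For $n=2$ an inequality of this kind is due to Bombieri \cite{Bo}. Maculan
\cite{Ma} proved it for all $n$, for conjugate targets, by combining Geometric
Invariant Theory with the Dyson Lemma of Esnault--Viehweg \cite{EV}. In his Main
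Effective Lower Bound one has $\lambda=1/\delta$ with $\delta<1/(2\,n!)$, and the
heights $h(x_i)$ are multiplied by an extra factor $1+2q\sqrt[n]{\delta}$.
Corvaja's method \cite{Co} allows arbitrary targets. In the form given to it by
Dolce and Zucconi \cite[Theorem 3.9]{DZ}, used recently in \cite{LZ}, the weight
of the targets is $2\,n!/q$. These theorems need $n\gg\epsilon^{-2}$ to reach the
exponent $2+\epsilon$, so their $\lambda$ grows faster than exponentially in
$\epsilon^{-2}$.

We prove \eqref{eq:I} for every $\lambda\ge1$, with
\[
\frac\tau n=\frac12-\frac1{6\lambda}-\sqrt{\frac{\log 2q}{2n}}-\frac1{2n}.
\]
Thus a weight of order $1/\epsilon$, independent of $q$, gives the exponent
$2+\epsilon$. One would like a weight that does not depend on $\epsilon$ either.
We prove that there is one for three targets and that there is none for four or
more: if $q\ge4$, then \eqref{eq:I} forces
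\[
\frac\tau n\le\frac12-\frac1{24\lambda+12},
\]
whatever $n$, $r$ and $C$ may be. For $q=4$ the best possible value of $\tau/n$ is
$\frac12-\frac1{24\lambda}+O(\lambda^{-2})$.

Three limitations should be stated. Our condition on the ratios $r_i/r_{i+1}$
is explicit but stronger than Maculan's, and our constant $C$ is effective but
is not written out. For $q\ge5$ we determine the coefficient of $1/\lambda$ only
up to a factor $4$. Finally, the points showing optimality lie in varying
number fields, so they do not rule out a better result for a fixed field and a
fixed set of places.

\medskip

The targets are treated as variables of the auxiliary polynomial. This idea
goes back to Steinmetz \cite{St} and to Vojta's deduction of Roth's Theorem with
moving targets from the Subspace Theorem \cite{Vo}. That deduction is
ineffective, but it too costs only a power of $1/\epsilon$ in the heights of the
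targets if one follows the constants. The number $\frac12-\frac1{6\lambda}$ is the
expected order of vanishing, in the sense of \cite{FW,MR,RV}, of the sections of
$\mathcal O(1,\lambda)$ along the diagonal of $\P^1\times\P^1$. Our ineffective
application (Theorem \ref{thm:roth}) could also be approached through those
papers. The effective inequality and its optimality are the contribution of the
present one.

In place of Dyson's Lemma we use a descent along products of subvarieties,
following Faltings \cite{Fa} and Faltings--W\"ustholz \cite{FW}. We do not
restrict the auxiliary polynomial to the subvariety, but to a thick
neighbourhood of it. The Product Theorem is then applied only in the ambient
space, and the condition on the $r_i$ does not deteriorate during the descent.

Section \ref{sec:statements} contains the statements, and the deductions from
the Main Theorem. Section \ref{sec:count} counts the linear conditions imposed
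on the auxiliary polynomial. The Main Theorem is proved in Section
\ref{sec:proof}, and the upper bound for $\tau/n$ in Section \ref{sec:klein}.

\subsection*{Conventions}

Let $K$ be a number field and $\Vv_K$ its set of places. The absolute value
$|\cdot|_v$ extends a usual absolute value of $\Q$, and
$\omega_v=[K_v:\Q_v]/[K:\Q]$. We put $\epsilon_v=\omega_v$ if $v$ is archimedean
and $\epsilon_v=0$ otherwise. The norm $\|\cdot\|_v$ of a vector is the euclidean
norm in the first case and the maximum norm in the second. A non-zero vector has
height $h(y)=\sum_v\omega_v\log\|y\|_v\ge0$. Polynomials are identified with
their vectors of coefficients, and the height of a linear subspace is that of
its Pl\"ucker coordinates.

For distinct $x,y\in\P^1(K)$ write $[x,y]=x_0y_1-x_1y_0$ and
\[
\m_v(x,y)=-\omega_v\log\frac{|[x,y]|_v}{\|x\|_v\|y\|_v}\ge0,
\qquad\text{so that}\qquad \sum_v\m_v(x,y)=h(x)+h(y).
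\]
The sums over all places that occur below do not change when $K$ is enlarged.
If $g\in\mathrm{GL}_2(K)$ has operator norms $\|g\|_v$, put
$\theta(g)=\sum_v\omega_v\log\|g\|_v$ and
$\theta_v(g)=\omega_v\log(\|g\|_v^2/|\det g|_v)\ge0$. From
$|\det g|_v\|y\|_v/\|g\|_v\le\|gy\|_v\le\|g\|_v\|y\|_v$ we get
\begin{equation}\label{eq:mobius}
h(gx)\le h(x)+\theta(g),\quad
\m_v(x,y)\le\m_v(gx,gy)+\theta_v(g),\quad
\sum_v\theta_v(g)=2\theta(g).
\end{equation}

A basis is \emph{adapted} to a filtration if every step is spanned by a part of
it. Two filtrations of a finite-dimensional space have a common adapted basis.

\section{Statement of the results}\label{sec:statements}

\subsection{The Main Theorem}

\begin{npar}{Combinatorial data}
The uniform measure on $[0,1]$, which governs the case of fixed targets, has to
be deformed.

\begin{deff} Let $n\ge1$ be an integer and let $\lambda\ge1$, $t\le n$ be real.
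\begin{enumerate}
\item Let $\nu_\lambda$ be the probability measure on $[0,1]$ with
$\nu_\lambda([s,1])=(1-s)(1-s/\lambda)$. Its mean is
\[
\beta(\lambda)=\frac12-\frac1{6\lambda}.
\]
\item Put $\Delta_n(t)=\{\zeta\in[0,1]^n:\zeta_1+\dots+\zeta_n<t\}$ and
$V_{n,\lambda}(t)=\nu_\lambda^{\otimes n}(\Delta_n(t))$.
\item For $y\in\R_{\ge0}^n$ put
$\Psi_t(y)=\min\{\sum_i\zeta_iy_i:\zeta\in[0,1]^n\smallsetminus\Delta_n(t)\}$.
\end{enumerate}
\end{deff}

The function $\Psi_t$ is homogeneous and non-decreasing. For
$y,y'\in\R^n_{\ge0}$ it satisfies
\begin{equation}\label{eq:psi}
\Psi_t(y)\ge t\min_iy_i,\qquad \Psi_t(y+y')\le\Psi_t(y)+\sum_iy'_i.
\end{equation}
\end{npar}

\begin{npar}{Statement}
We allow a separate weight for each target.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge2$ and $q\ge1$ be integers and let $0<\delta<1$. For
$\sigma=1,\dots,q$ let $\lambda_\sigma\ge1$ and $t_\sigma\le n$ be real numbers with
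\[
\sum_{\sigma=1}^qV_{n,\lambda_\sigma}(t_\sigma)\le1-\delta.
\]
Put $M=n(q+1)$, $\Lambda=1+\sum_\sigma\lceil\lambda_\sigma\rceil$ and
$R=(M\Lambda/\delta)^{5M}$. There is a constant $C$, effectively computable from
$n,q,\Lambda,\delta$, with the following property.

Let $r_1,\dots,r_n$ be positive real numbers with $r_i/r_{i+1}>R$, let $K$ be a
number field, and let $x_i,a_{i\sigma}\in\P^1(K)$ satisfy $x_i\ne a_{i\sigma}$. Set
$\bm_{v\sigma}=(r_i\m_v(a_{i\sigma},x_i))_{1\le i\le n}$. Then
\begin{equation}\label{eq:main}
\sum_{v\in\Vv_K}\max_\sigma\Psi_{t_\sigma-\delta}(\bm_{v\sigma})
\le\sum_{i=1}^nr_i\Big(h(x_i)+\sum_{\sigma=1}^q\lambda_\sigma h(a_{i\sigma})\Big)+C|r|.
\end{equation}
\end{theorem}
\end{npar}

\begin{npar}{Two choices of the parameters}
As in \cite{Ma}, define $t_{q,n}(\delta)$ by
$q\vol\Delta_n(t_{q,n}(\delta))=1-\delta$.

\begin{cor}\label{cor:tau}
Let $\lambda\ge1$. Take $R$ and $C$ as above, with all $\lambda_\sigma$ equal to
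$\lambda$. Then \eqref{eq:I} holds in each of the following cases:
\begin{enumerate}
\item $0<\delta<1$ and $\tau=\frac{\lambda}{\lambda+1}\,t_{q,n}(\delta)-\delta$;
\item $\delta=\frac12$ and $\tau=n\beta(\lambda)-\sqrt{\frac n2\log2q}-\frac12$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:psi} it suffices to check that
$qV_{n,\lambda}(\tau+\delta)\le1-\delta$. Since
$\nu_\lambda([s,1])\ge1-(1+1/\lambda)s$, the measure $\nu_\lambda$ stochastically
dominates the uniform measure on $[0,\frac\lambda{\lambda+1}]$. Hence
$V_{n,\lambda}(\frac\lambda{\lambda+1}t)\le\vol\Delta_n(t)$, which gives (1).
Hoeffding's inequality \cite{Ho} reads
$V_{n,\lambda}(n\beta(\lambda)-y)\le e^{-2y^2/n}$ for $y\ge0$, and gives (2).
\end{proof}

For a comparison with \cite{Ma} at a fixed value of $n$, take $\lambda=1/\delta$
in (1), and let the $a_{i\sigma}$ be the conjugates of $a_i$ in a Galois closure.
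The loss $2q\sqrt[n]\delta$ is replaced by a loss of order $\delta$, and the
hypothesis $\delta<1/(2\,n!)$ disappears.
\end{npar}

\subsection{Roth's Theorem with moving targets}

For $0\le\eta\le1$ put
\[
\kappa(\eta)=2+\tfrac43\big(\eta+\sqrt{\eta^2+3\eta}\big)\le2+4\sqrt\eta.
\]

\begin{theorem}\label{thm:roth}
Let $K$ be a number field, $S\subset\Vv_K$ a finite set, $q\ge1$, $0\le\eta\le1$
and $\kappa>\kappa(\eta)$. Only finitely many
$(x,a_1,\dots,a_q)\in\P^1(K)^{q+1}$ with $x\ne a_\sigma$ for all $\sigma$ satisfy
\[
\sum_\sigma h(a_\sigma)\le\eta h(x)\qquad\text{and}\qquad
\sum_{v\in S}\max_\sigma\m_v(a_\sigma,x)\ge\kappa h(x).
\]
\end{theorem}

The classical hypothesis $h(a_\sigma)=o(h(x))$ of \cite{Vo} and
\cite[Theorem 6.5.2]{BG} corresponds to $\eta\to0$.

\begin{proof}
The number $\kappa(\eta)$ is the infimum of $(1+\lambda\eta)/\beta(\lambda)$ over
$\lambda\ge1$; for $\eta>0$ it is reached at $3\lambda=1+\sqrt{1+3/\eta}$. We can
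therefore choose $\lambda$ and $n$ such that the number $\tau$ of Corollary
\ref{cor:tau} (2) satisfies $\tau\kappa>n(1+\lambda\eta)$.

Suppose there are infinitely many solutions. By Northcott's Theorem,
$h(x)\to\infty$ along them. The quotients $\m_v(a_\sigma,x)/h(x)$ lie in $[0,2]$,
so we may assume that they converge for all $v\in S$ and all $\sigma$. Select $n$
solutions with $h(x_{i+1})>Rh(x_i)$, apply \eqref{eq:I} with $r_i=1/h(x_i)$, and
let $h(x_1)\to\infty$. We obtain $\tau\kappa\le n(1+\lambda\eta)$, a contradiction.
\end{proof}

\subsection{The best possible weight}

\begin{npar}{Statement}
Call a configuration $(x_i,a_{i\sigma})$ \emph{distinct} if, for each $i$, the
points $x_i,a_{i1},\dots,a_{iq}$ are pairwise distinct.

\begin{deff}
Let $\beta_q(\lambda)$ be the supremum of $\tau/n$ over all pairs $(n,\tau)$ for
which there are $R$ and $C$ such that \eqref{eq:I} holds for all $r$ with
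$r_i/r_{i+1}>R$ and all distinct configurations over all number fields.
\end{deff}

\begin{theorem}\label{thm:optimal} We have:
\begin{enumerate}
\item $\displaystyle\frac12-\frac1{6\lambda}\le\beta_q(\lambda)\le\frac12-\frac1{24\lambda+12}$
\ for $q\ge4$ and $\lambda\ge1$;
\item $\displaystyle\beta_4(\lambda)\ge\frac12-\frac1{24(\lambda-3)}$ \ for $\lambda\ge4$;
\item $\displaystyle\beta_3(\lambda)=\frac12$ \ for $\lambda\ge3$.
\end{enumerate}
In particular $\beta_4(\lambda)=\frac12-\frac1{24\lambda}+O(\lambda^{-2})$.
\end{theorem}

The lower bound in (1) is Corollary \ref{cor:tau} (2). The upper bound is
Theorem \ref{thm:klein} below. We now deduce (2) and (3) from the Main Theorem.
\end{npar}

\begin{npar}{Three or four targets}
Let $q=4$ and take a distinct configuration. Partition the places into sets
$S_1,\dots,S_4$ according to an index $\sigma$ that attains the maximum in
\eqref{eq:I}. Put $w_\sigma=\sum_{v\in S_\sigma}\min_ir_i\m_v(a_{i\sigma},x_i)$, and
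renumber the targets so that $w_4$ is the least of these numbers. The linear map
\[
g_i:y\longmapsto\big([y,a_{i1}][a_{i3},a_{i2}],\ [y,a_{i2}][a_{i3},a_{i1}]\big)
\]
sends $a_{i1},a_{i2},a_{i3}$ to $(0:1),(1:0),(1:1)$. Moreover
$\theta(g_i)\le\sum_{\sigma\le3}h(a_{i\sigma})+\log2$.

Apply Theorem \ref{thm:main} to the points $g_ix_i$ and $g_ia_{i\sigma}$, with
\[
\delta=\tfrac12,\quad\lambda_1=\lambda_2=\lambda_3=\lambda'\ge\lambda,\quad
\lambda_4=\lambda-3,\quad t_\sigma=n\beta(\lambda_\sigma)-\sqrt{\tfrac n2\log8}.
\]
The first three targets now have bounded height. Write
$\tau_\sigma=t_\sigma-\frac12$. By \eqref{eq:mobius} and \eqref{eq:psi},
\begin{align*}
\sum_\sigma\tau_\sigma w_\sigma
&\le\sum_ir_i\Big(h(x_i)+3\theta(g_i)+(\lambda-3)\big(h(a_{i4})+\theta(g_i)\big)\Big)+C'|r|\\
&\le\sum_ir_i\Big(h(x_i)+\lambda\sum_\sigma h(a_{i\sigma})\Big)+C''|r|,
\end{align*}
where $C'$ and $C''$ depend only on $n,\lambda,\lambda'$. The left side is at
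least $(\frac34\tau_1+\frac14\tau_4)\sum_\sigma w_\sigma$. Letting $n$ and
$\lambda'$ tend to infinity proves (2).

Omitting the fourth target, the same argument gives $\beta_3(\lambda)\ge\frac12$
for $\lambda\ge3$. For the converse take the targets $0,\infty,1$, positive
integers $k_i$ with $k_{i+1}>Rk_i$, and $r_i=1/k_i$, $x_i=2^{kk_i}$. The places
$2$ and $\infty$ in \eqref{eq:I} give $2\tau k\log2\le nk\log2+O(1)$ as
$k\to\infty$. \qed
\end{npar}

\section{Counting conditions along a thickened subvariety}\label{sec:count}

\subsection{Notation}

In this section $r_1\ge\dots\ge r_n$ and all $\lambda_\sigma r_i$ are positive
integers, and the ground field is $\Qb$. Put $N=q+1$. The $i$-th factor of
$(\A^N)^n$ has coordinates $X_i,A_{i1},\dots,A_{iq}$. Let $H_i$ be the space of
polynomials in these coordinates of degree at most $r_i$ in $X_i$ and at most
$\lambda_\sigma r_i$ in $A_{i\sigma}$. Put $H=H_1\otimes\dots\otimes H_n$.

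A multi-index $\ell=(\ell_1,\dots,\ell_n)\in(\N^N)^n$ has weight
$w(\ell)=\sum_i|\ell_i|/r_i$, and $\partial^\ell$ denotes the corresponding divided
derivative. For a subvariety $Y\subset(\A^N)^n$ let
\[
I_Y(\theta)=\{P\in H:\ \partial^\ell P\text{ vanishes on $Y$ whenever }w(\ell)<\theta\}.
\]
This is the space of polynomials of \emph{index} at least $\theta$ along $Y$. We
denote by $D_\sigma$ the linear subspace defined by $X_i=A_{i\sigma}$ for all $i$.

\begin{lem}\label{lem:tensor}
Let $Y=Y_1\times\dots\times Y_n$ with $Y_i\subset\A^N$ irreducible. Choose in each
$H_i$ a basis adapted to the multiplicity along $Y_i$. Then $I_Y(\theta)$ is
spanned by those products of basis elements whose multiplicities
$j_1,\dots,j_n$ satisfy $\sum_ij_i/r_i\ge\theta$.
\end{lem}

\begin{proof}
The Taylor expansion $f\mapsto f(y+\xi_i)$ embeds $H_i$ in $\Qb[Y_i][\xi_i]$, and
the multiplicity is the order in $\xi_i$. A basis is adapted exactly when its
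initial forms in $\xi_i$ are linearly independent. Since
$\Qb[Y]=\bigotimes_i\Qb[Y_i]$, the products of these initial forms are linearly
independent too. They are the weighted initial forms of the products of basis
elements.
\end{proof}

\subsection{One factor}

\begin{lem}\label{lem:one}
Let $Y_i\subset\A^N$ be irreducible and not contained in $\{X_i=A_{i\sigma}\}$.
Let $G^j\subset H_i$ consist of the polynomials of multiplicity at least $j$ along
$Y_i$, and $F^k\subset H_i$ of the multiples of $(X_i-A_{i\sigma})^k$. For integers
$j\ge0$ and $0\le k\le r_i$ we have
\[
\dim F^k/(F^k\cap G^j)\ \ge\ \nu_{\lambda_\sigma}([k/r_i,1])\cdot\dim H_i/G^j.
\]
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the ideal of all polynomials of multiplicity at least $j$
along $Y_i$. For $d=(d_0,\dots,d_q)$ let $H(d)$ be the space of polynomials with
partial degrees bounded by $d$, and put
$\chi(d)=\dim H(d)/(\mathfrak a\cap H(d))$.

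We claim that $\chi(d)/\dim H(d)$ does not increase when one $d_\mu$ is raised by
$1$. Fix a monomial order, and split the monomials of $H(d)$ into rows of length
$d_\mu+1$ in the direction $\mu$. Suppose that a row contains $p\ge1$ leading
monomials of $\mathfrak a\cap H(d)$. Multiplying by the $\mu$-th variable, we see
that the extended row contains at least $p+1$ leading monomials of the larger
space. As $(p+1)/(d_\mu+2)\ge p/(d_\mu+1)$, the claim follows.

Now let $H_i=H(d)$, and obtain $d'$ by subtracting $k$ from $d_0$ and from
$d_\sigma$. Then $F^k=(X_i-A_{i\sigma})^kH(d')$. Multiplication by
$X_i-A_{i\sigma}$ does not change the multiplicity along $Y_i$. So the dimension
to be estimated is
\[
\chi(d')\ge\chi(d)\,\frac{\dim H(d')}{\dim H(d)}
=\chi(d)\Big(1-\frac k{r_i+1}\Big)\Big(1-\frac k{\lambda_\sigma r_i+1}\Big).
\qedhere
\]
\end{proof}

\subsection{Several factors}

\begin{prop}\label{prop:count}
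Let $Y=Y_1\times\dots\times Y_n$, where each $Y_i$ is irreducible and not contained
in $\{X_i=A_{i\sigma}\}$. For all $\theta$ and all $t\le n$,
\[
\dim H/\big(I_Y(\theta)+I_{D_\sigma}(t-n/r_n)\big)\le
V_{n,\lambda_\sigma}(t)\cdot\dim H/I_Y(\theta).
\]
\end{prop}

\begin{proof}
Choose a basis of $H_i$ adapted to both filtrations of Lemma \ref{lem:one}. Pick
one of its elements uniformly at random, independently for each $i$, and let
$j_i$ and $k_i$ be its levels for $G$ and $F$. Put $t'=t-n/r_n$. By Lemma
\ref{lem:tensor}, the left side is at most $\dim H$ times
\[
p=\Prob\Big(\sum_ij_i/r_i<\theta\ \text{ and }\ \sum_ik_i/r_i<t'\Big).
\]
Let $\zeta_1,\dots,\zeta_n$ have law $\nu_{\lambda_\sigma}$ and be independent of
each other and of everything else. Lemma \ref{lem:one} says that, for all $j$
and $k$,
\[
\Prob(j_i<j,\ k_i<k)\le\Prob(j_i<j,\ \lfloor r_i\zeta_i\rfloor<k).
\]
Once the variables with index different from $i$ are fixed, the event defining
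$p$ has the form $\{j_i<j,\ k_i<k\}$. We may therefore replace $k_i$ by
$\lfloor r_i\zeta_i\rfloor$, for one $i$ after another, without decreasing the
probability. Hence
\[
p\le\Prob\Big(\sum_i\frac{j_i}{r_i}<\theta\Big)
\Prob\Big(\sum_i\frac{\lfloor r_i\zeta_i\rfloor}{r_i}<t'\Big)
\le\frac{\dim H/I_Y(\theta)}{\dim H}\ V_{n,\lambda_\sigma}(t).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Results from the literature}

For an irreducible $Y\subset\P^N$ over $\Qb$, let $h(Y)\ge0$ be its absolute
Faltings height for the Fubini--Study metric.

\begin{theorem}[{Zhang \cite[Theorem 5.2]{Zh}}]\label{thm:zhang}
The points of $Y$ of height at most $h(Y)/\deg Y+1$ are Zariski dense in $Y$. A
subspace $\mathcal W\subset\Qb^D$ of dimension $w\ge1$ has a basis whose heights
add up to at most $h(\mathcal W)+w\log(w+1)$.
\end{theorem}

The second assertion is the usual form of the absolute Siegel Lemma. It is
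Zhang's theorem on successive minima applied to $\P(\mathcal W)$.

\begin{theorem}[{B\'ezout; Bost--Gillet--Soul\'e \cite[Theorem 5.5.1]{BGS}}]\label{thm:bezout}
Let $Y,W\subset\P^N$ be irreducible and let $Y'$ be a component of $Y\cap W$. Then
$\deg Y'\le\deg Y\deg W$ and
\[
h(Y')\le h(Y)\deg W+h(W)\deg Y+c(N)\deg Y\deg W,
\]
with $c(N)$ effective.
\end{theorem}

\begin{theorem}[{Product Theorem; Faltings \cite{Fa}, Evertse \cite[Theorems 1 and 2]{Ev}}]\label{thm:product}
Let $n\ge2$, $M=nN$ and $0<\eta\le1$. Let $F\ne0$ be a form over $\Qb$ on
$(\P^N)^n$ of multidegree $d$, where $d_i/d_{i+1}\ge(nM/\eta)^M$. For $\theta\ge0$
let $Z_\theta$ be the set where $F$ has index greater than $\theta$ for the weights
$1/d_i$. If $W$ is an irreducible component of both $Z_\theta$ and
$Z_{\theta+\eta}$, then $W=W_1\times\dots\times W_n$ with
\[
\deg W_i\le c,\qquad d_ih(W_i)\le c\,(|d|+h(F)).
\]
The constant $c$ is effectively computable from $n,N,\eta$.
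\end{theorem}

Sharper constants are given in \cite{Re}.

\subsection{First reductions}

From now on $c$ denotes constants, not always the same, that are effectively
computable from $n,q,\Lambda,\delta$.

Raising $\lambda_\sigma$ does not increase $V_{n,\lambda_\sigma}$. Both sides of
\eqref{eq:main} are continuous in $r$ and the $\lambda_\sigma$, and homogeneous in
$r$. So we may assume that the $r_i$ and the $\lambda_\sigma r_i$ are integers and
that $n/r_n\le\delta/2$.

Some integer $b\in[0,M]$ differs from all the $x_i$ and $a_{i\sigma}$. Apply
$y\mapsto1/(y-b)$ to all the points. By \eqref{eq:mobius} and \eqref{eq:psi} this
changes each side of \eqref{eq:main} by at most $c|r|$. We may therefore assume
that
\[
z_i=(x_i,a_{i1},\dots,a_{iq})\in\A^N(K)\subset\P^N(K).
\]
Put $z=(z_1,\dots,z_n)$.

\begin{deff} Let $T\ge1$. A product $Y=Y_1\times\dots\times Y_n$ of irreducible
subvarieties of $\P^N$ is \emph{$T$-admissible} if, for all $i$,
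\[
z_i\in Y_i,\qquad\deg Y_i\le T,\qquad r_ih(Y_i)\le T|r|.
\]
\end{deff}

We use the notation of Section \ref{sec:count} for the affine part of $Y$. Since
$x_i\ne a_{i\sigma}$, Proposition \ref{prop:count} applies to $Y$ for every
$\sigma$. Finally, put
\[
B=M\Lambda/\delta\ge8,\qquad J=\lfloor B^2\rfloor,\qquad u=\delta/(4J).
\]

\subsection{The auxiliary polynomials}

\begin{prop}\label{prop:aux}
Let $Y$ be $T$-admissible. There are $s>0$ with $s+u\le\delta/2$ and
$\mathbf P=(P_1,\dots,P_q)\in H^q$ such that
\begin{enumerate}
\item $P_\sigma\in I_{D_\sigma}(t_\sigma-\delta/2)$ for all $\sigma$;
\item $P_\sigma-P_1\in I_Y(s+u)$ for all $\sigma$;
\item $P_1\notin I_Y(s)$;
\item $h(\mathbf P)\le cT|r|$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of $s$.} Put $\rho(\theta)=\dim H/I_Y(\theta)$. The Taylor coefficients
at $z$ are coordinates on $H$. Those whose exponents in the $i$-th block are all
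less than $\delta r_i/(4M)$, for every $i$, vanish on $I_Y(\delta/4)$. As
$\dim H\le\prod_i(\Lambda r_i)^N$, we get
\[
\rho(\delta/4)\ge(4B)^{-M}\dim H.
\]
On the other hand $J\delta/2\ge MB/2\ge M\log4B$, so that
$(1-\delta/2)^J\le(4B)^{-M}$. Hence at least one of the numbers $s=\delta/4+ju$,
with $0\le j<J$, satisfies
\[
\rho(s)\ge(1-\delta/2)\,\rho(s+u).
\]

\emph{Dimension.} Let $\mathcal W\subset H^q$ be the space defined by (1) and (2).
The map $\mathbf P\mapsto P_1$ sends $\mathcal W$ onto the intersection of the images
of the spaces $I_{D_\sigma}(t_\sigma-\delta/2)$ in $H/I_Y(s+u)$. By Proposition
\ref{prop:count} this intersection has dimension at least $\delta\rho(s+u)$. So the
rank of $\mathcal W\to H/I_Y(s)$ is at least
\begin{equation}\label{eq:rank}
\delta\rho(s+u)-\big(\rho(s+u)-\rho(s)\big)\ge\frac\delta2\,\rho(s+u)
\ge\frac\delta2\,(4B)^{-M}\dim H.
\end{equation}

\emph{Height.} For $y\in(\A^N)^n$, a non-zero linear form
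$P\mapsto\partial^\ell P(y)$ on $H$ has height at most
$\Lambda\sum_ir_ih(1:y_i)+c|r|$. To express (1) and (2) it suffices to let $y$ run
through dense subsets of $D_\sigma$ and of $Y$. In $D_\sigma$ we use the points
whose coordinates are roots of unity. In $Y$ we use products of the points
provided by Theorem \ref{thm:zhang}. Thus $\mathcal W$ is cut out by linear forms of
height at most $cT|r|$. A subspace and its orthogonal have the same height, so
Hadamard's inequality gives $h(\mathcal W)\le cT|r|\dim H$.

Since $\log(q\dim H+1)\le c|r|$, Theorem \ref{thm:zhang} yields a basis of
$\mathcal W$ whose heights add up to at most $cT|r|\dim H$. By \eqref{eq:rank}, at
least $\frac\delta2(4B)^{-M}\dim H$ of its elements satisfy (3). Heights are
non-negative, so one of these satisfies (4).
\end{proof}

\subsection{Taylor expansion at the targets}

\begin{prop}\label{prop:liouville}
Let $s$ and $\mathbf P$ be as in Proposition \ref{prop:aux}. If $P_1$ has index less
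than $s+u$ at $z$, then \eqref{eq:main} holds with $C=cT$.
\end{prop}

\begin{proof}
Enlarge $K$ so that $\mathbf P$ is defined over it. Choose $\ell$ with
$w(\ell)<s+u$ and $\xi=\partial^\ell P_1(z)\ne0$. By (2), $\xi=\partial^\ell P_\sigma(z)$
for every $\sigma$.

Fix $\sigma$ and a place $v$. Let $f\in K[X_1,\dots,X_n]$ be obtained from
$\partial^\ell P_\sigma$ by putting $A_{i\mu}=a_{i\mu}$ for all $i$ and $\mu$. Then
$f(x)=\xi$, and
\[
\omega_v\log\|f\|_v\le\omega_v\log\|\mathbf P\|_v
+\omega_v\sum_{i,\mu}\lambda_\mu r_i\log\|(1,a_{i\mu})\|_v+c\,\epsilon_v|r|.
\]
By (1), and because $w(\ell)<\delta/2$, the polynomial $f$ has index at least
$t_\sigma-\delta$ at $(a_{1\sigma},\dots,a_{n\sigma})$.

Homogenize $f$ to multidegree $r$. For each $i$ choose an orthonormal basis
$T_{i0},T_{i1}$ of the linear forms on $K_v^2$ such that $T_{i1}$ vanishes at
$(1,a_{i\sigma})$. At a finite place this means a basis over the valuation ring.
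Write
\[
f=\sum_kf_k\prod_iT_{i0}^{r_i-k_i}T_{i1}^{k_i}.
\]
Only exponents with $0\le k_i\le r_i$ and $\sum_ik_i/r_i\ge t_\sigma-\delta$ occur.
We have $|f_k|_v\le\|f\|_v$ at a finite place. At an archimedean place we have
$|f_k|_v\le c^{|r|}\|f\|_v$, and there are at most $2^{|r|}$ terms. Moreover
\[
|T_{i0}(1,x_i)|_v\le\|(1,x_i)\|_v,\qquad
|T_{i1}(1,x_i)|_v=\|(1,x_i)\|_v\,e^{-\m_v(a_{i\sigma},x_i)/\omega_v}.
\]
It follows that
\[
\omega_v\log|\xi|_v\le\omega_v\log\|f\|_v+\omega_v\sum_ir_i\log\|(1,x_i)\|_v
-\Psi_{t_\sigma-\delta}(\bm_{v\sigma})+c\,\epsilon_v|r|.
\]
Insert the bound for $\|f\|_v$, choose the best $\sigma$ at each place, and sum
over $v$. The product formula and (4) give the result.
\end{proof}

\subsection{The descent}

\begin{prop}\label{prop:descent}
Let $s$ and $\mathbf P$ be as in Proposition \ref{prop:aux}. If $P_1$ has index at
least $s+u$ at $z$, then $Y$ contains a $cT^2$-admissible product of smaller
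dimension.
\end{prop}

\begin{proof}
Homogenize $P_1$ to a form $F$ on $(\P^N)^n$ of multidegree $d=\Lambda r$. This
divides indices by $\Lambda$. Put $\eta=u/((M+1)\Lambda)$. Since $M\le B/2$ and
$n\le B/4$, we have
\[
nM/\eta\le4n(M+1)B^3\le B^5.
\]
The hypothesis $r_i/r_{i+1}>B^{5M}$ therefore allows us to apply Theorem
\ref{thm:product}.

For $j=0,\dots,M$ put $\theta_j=s/\Lambda+j\eta$. Then $z\in Z_{\theta_M}$, so there
is a chain $z\in W^M\subset\dots\subset W^0$ in which $W^j$ is a component of
$Z_{\theta_j}$. These $M+1$ varieties have dimensions between $0$ and $M-1$. Hence
two consecutive ones are equal, say to $W$. By Theorem \ref{thm:product},
$W=\prod_iW_i$ with $\deg W_i\le c$ and $r_ih(W_i)\le cT|r|$.

The index of $P_1$ exceeds $s$ at every affine point of $W$. By (3) it is less
than $s$ at some affine point of $Y$. So $Y_i\not\subset W_i$ for some $i$. Replace
this $Y_i$ by a component of $Y_i\cap W_i$ through $z_i$. The dimension drops, and
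the new product is $cT^2$-admissible by Theorem \ref{thm:bezout}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The product $(\P^N)^n$ is $c$-admissible. Starting from it, apply Proposition
\ref{prop:aux}, and then Proposition \ref{prop:descent} for as long as its
hypothesis holds. The dimension can drop at most $M$ times. We thus reach a
$T$-admissible product, with $T\le c$, to which Proposition \ref{prop:liouville}
applies.
\end{proof}

\section{Four targets on an orbit of the Klein group}\label{sec:klein}

It remains to prove the upper bound in Theorem \ref{thm:optimal} (1). It holds
for each $n$ and $r$ separately.

\begin{theorem}\label{thm:klein}
Let $q\ge4$, $n\ge1$, $\lambda\ge1$, and let $r_1,\dots,r_n$ be positive. If
\[
\tau>n\Big(\frac12-\frac1{24\lambda+12}\Big),
\]
then for every $C$ the inequality \eqref{eq:I} fails for some distinct
configuration over some number field.
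\end{theorem}

The first four targets will be the images of a point $s\in\P^1$ under
\[
g_1(s)=s,\qquad g_2(s)=-s,\qquad g_3(s)=1/s,\qquad g_4(s)=-1/s.
\]
These maps preserve the height. Let $\Gamma_\sigma\subset\P^1\times\P^1$ be the
curve $x=g_\sigma(s)$.

\subsection{Slopes}

\begin{npar}{Filtered spaces}
Let $E$ be a finite-dimensional complex vector space with four decreasing
filtrations. For a non-zero subspace $W$ and a function $\varphi$, put
\[
\langle\varphi\rangle_W=\frac1{4\dim W}\sum_{\sigma=1}^4\sum_k\varphi(k)\dim\mathrm{gr}^k_\sigma W.
\]
The \emph{slope} of $W$ is $\langle k\rangle_W$, and $\mu_{\max}(E)$ is the largest
slope of a subspace. The tensor product theorem of Faltings--W\"ustholz
\cite[Theorem 4.1]{FW} (see also \cite{To}) gives
\begin{equation}\label{eq:FW}
\mu_{\max}(E\otimes E')=\mu_{\max}(E)+\mu_{\max}(E').
\end{equation}

\begin{prop}\label{prop:slope}
Let $1\le r\le b$ be integers. Filter $E=H^0(\P^1\times\P^1,\mathcal O(r,b))$ by the
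orders of vanishing along $\Gamma_1,\dots,\Gamma_4$. Then
\[
\mu_{\max}(E)\le r\Big(\frac12-\frac{r+2}{6(2r+b+1)}\Big).
\]
\end{prop}

The orders of vanishing lie in $\{0,\dots,r\}$. The proposition is obtained by
adding the following two inequalities, valid for every non-zero $W\subset E$, and
dividing by $2r+b+1$:
\begin{align}
\langle k(r+b+1-k)\rangle_W&\le\frac{rb}2,\label{eq:casimir}\\
\langle k^2+rk\rangle_W&\le\frac{r(2r+1)}6+\frac{r^2}2.\label{eq:wronski}
\end{align}
\end{npar}

\begin{npar}{The Casimir operator: proof of \eqref{eq:casimir}}
Bounding a slope by the trace of a hermitian operator is the elementary half of
the Kempf--Ness method. Give $E=\Sym^r\C^2\otimes\Sym^b\C^2$ the tensor product of
$\mathrm{SU}_2$-invariant hermitian products. The Clebsch--Gordan decomposition
$E=\bigoplus_{k=0}^rE_k$, with $E_k\simeq\Sym^{r+b-2k}\C^2$, is orthogonal. The
sections vanishing to order at least $k$ along the diagonal $\Gamma_1$ form
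$\bigoplus_{j\ge k}E_j$.

Let $J_1,J_2,J_3$ be the hermitian spin operators, normalized so that
$\sum_\mu J_\mu^2$ acts on $\Sym^d\C^2$ by $\frac d2(\frac d2+1)$. Then
\[
\Omega_1=\frac{rb}2-2\sum_{\mu=1}^3J_\mu\otimes J_\mu
\]
acts on $E_k$ by $y(k)=k(r+b+1-k)$. This function is increasing on
$\{0,\dots,r\}$.

The maps $g_2,g_3,g_4$ are the half-turns of the sphere about the three axes. Let
them act unitarily on the second factor. They carry the filtration of
$\Gamma_1$ to that of $\Gamma_\sigma$. They carry $\Omega_1$ to an operator
$\Omega_\sigma$ in which two of the three terms $J_\mu\otimes J_\mu$ have changed
sign. Consequently
\[
\Omega_1+\Omega_2+\Omega_3+\Omega_4=2rb\cdot\mathrm{id}.
\]
Let $\Pi$ be the orthogonal projection onto $W$. Using an orthonormal basis of
$W$ adapted to the $\sigma$-th filtration, we find
$\sum_ky(k)\dim\mathrm{gr}^k_\sigma W\le\mathrm{Tr}(\Pi\,\Omega_\sigma)$. Summing
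over $\sigma$ gives \eqref{eq:casimir}. \qed
\end{npar}

\begin{npar}{The Wronskian: proof of \eqref{eq:wronski}}
Put $\varphi(k)=k^2+rk$ and
\[
\Phi(e)=\frac1{e+1}\sum_{j=0}^e\varphi(j)=\frac{e(2e+1)}6+\frac{re}2.
\]
We must show that $\langle\varphi\rangle_W\le\Phi(r)$.

Choose $s_0$ such that the points $p_\sigma=g_\sigma(s_0)$ are distinct. Expand the
elements of $W$ in powers of $s-s_0$, and let $W_j\subset H^0(\P^1,\mathcal O(r))$
be the space of $j$-th coefficients of those divisible by $(s-s_0)^j$. Then
$\sum_j\dim W_j=\dim W$. If a section vanishes to order $k$ along
$\Gamma_\sigma$, its first non-zero coefficient vanishes to order at least $k$ at
$p_\sigma$. Since $\varphi$ is increasing, $\langle\varphi\rangle_W$ is at most a
weighted mean of the $\langle\varphi\rangle_{W_j}$, where $W_j$ is filtered by the
orders at $p_1,\dots,p_4$.

So let $W'\subset H^0(\P^1,\mathcal O(r))$ have dimension $e+1$, with orders of
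vanishing $k_{\sigma0}<\dots<k_{\sigma e}$ at $p_\sigma$. Its Wronskian has degree
$(e+1)(r-e)$ and vanishes to order $\sum_j(k_{\sigma j}-j)$ at $p_\sigma$. Hence
\[
\sum_{\sigma,j}(k_{\sigma j}-j)\le(e+1)(r-e).
\]
For $j\le k\le r$ we have $\varphi(k)-\varphi(j)\le3r(k-j)$. Therefore
\[
\langle\varphi\rangle_{W'}\le\Phi(e)+\frac{3r}4(r-e)\le\Phi(r),
\]
because $\Phi(r)-\Phi(e)\ge\frac{5r}6(r-e)$. \qed
\end{npar}

\subsection{Proof of Theorem \ref{thm:klein}}

Suppose that \eqref{eq:I} holds for some $C$ and all distinct configurations.
Increase $\lambda$, decrease $\tau$ and perturb $r$, all slightly, and then
rescale $r$. In this way we may assume that $\tau$ is rational and that the $r_i$
and $b_i=4\lambda r_i$ are integers.

Let $Z=(\P^1\times\P^1)^n$, with coordinates $(x_i,s_i)$, and let $L$ be the
external product of the bundles $\mathcal O(r_i,b_i)$. Take $a_{i\sigma}=g_\sigma(s_i)$
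for $\sigma\le4$ and $a_{i\sigma}=\sigma$ for $\sigma>4$. This configuration is
distinct on a dense open subset $U\subset Z$. The right side of \eqref{eq:I} is
$h_L+O(1)$.

For $\sigma\le4$ let $f_{i\sigma}$ be a local equation of $x_i=g_\sigma(s_i)$, and let
$\mathcal J_\sigma$ be the ideal sheaf generated by
$f_{1\sigma}^{r_1},\dots,f_{n\sigma}^{r_n}$. Choose a smooth projective modification
$\pi:Z'\to Z$, an isomorphism over $U$, on which all $\mathcal J_\sigma$ and all
$\mathcal J_\sigma+\mathcal J_{\sigma'}$ become invertible. The divisors
$\mathcal E_\sigma$ defined by the $\mathcal J_\sigma$ are then locally totally
ordered. Let $\mathcal E$ be their maximum. By the functoriality of Weil functions
\cite{Si}, $\min_ir_i\m_v(a_{i\sigma},x_i)$ is a Weil function for
$\mathcal E_\sigma$. The divisors $\mathcal E-\mathcal E_\sigma$ are effective and have
no common point, so the maximum of these four functions is a Weil function for
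$\mathcal E$.

Inequality \eqref{eq:I} now shows that the height attached to
$\pi^*L-\tau\mathcal E$ is bounded below on $U(\Qb)$. Hence this divisor has
non-negative degree on every irreducible curve over $\Qb$ that meets $U$. By
specialization the same holds over $\C$. A divisor on a complex projective
manifold is pseudo-effective if it has non-negative degree on all curves that
move in a covering family \cite[Theorem 0.2]{BDPP}. So $\pi^*L-\tau\mathcal E$ is
pseudo-effective.

Let $0<\tau'<\tau$ be rational. As $\pi^*L$ is big, so is $\pi^*L-\tau'\mathcal E$.
There are therefore an integer $\alpha\ge1$ and a section
\[
0\ne P\in H^0(Z,L^{\otimes\alpha})=\bigotimes_iE^{(i)},\qquad
E^{(i)}=H^0(\P^1\times\P^1,\mathcal O(\alpha r_i,\alpha b_i)),
\]
with $\mathrm{div}(\pi^*P)\ge\alpha\tau'\mathcal E_\sigma$ for $\sigma=1,\dots,4$. The
index along $\Gamma_\sigma^n$, for the weights $1/r_i$, is a valuation that takes
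the value $1$ on $\mathcal J_\sigma$. Thus $P$ has index at least $\alpha\tau'$ along
each $\Gamma_\sigma^n$.

Filter $E^{(i)}$ by the orders along the $\Gamma_\sigma$, divided by $r_i$. As in
Lemma \ref{lem:tensor}, the tensor product filtrations are those defined by these
indices. The line $\C P$ therefore has slope at least $\alpha\tau'$. By
\eqref{eq:FW} and Proposition \ref{prop:slope},
\[
\alpha\tau'\le\sum_{i=1}^n\alpha\Big(\frac12-\frac{\alpha r_i+2}{6((4\lambda+2)\alpha r_i+1)}\Big)
\le\alpha n\Big(\frac12-\frac1{24\lambda+12}\Big).
\]
Letting $\tau'$ tend to $\tau$ contradicts the hypothesis on $\tau$. \qed

\end{document}
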